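\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cone}{\mathrm{Cone}_\epsilon}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{A short construction of convex bodies with a boundary geodesic segment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Qiu's theorem on convex bodies whose boundary contains a geodesic segment and is smooth and strictly convex off that segment. The body is cut out of a small ball by one explicit function $F$. Convexity, smoothness and strict convexity all follow from the inequality $\Hess F>-C|F|\,g$.
\end{abstract}

\section{Introduction}

We call a set in a Riemannian manifold \emph{convex} if it contains all minimizing geodesics whose endpoints it contains. Lytchak and Petrunin~\cite[Question~B.1]{LP} raised the question whether one can always find a convex set with a nontrivial geodesic in its boundary. Hongda Qiu~\cite[Theorem~1]{Q} found the sufficient condition below, and the purpose of this note is to give it a simpler proof. Manifolds are taken to be smooth and connected, but not necessarily complete.

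\begin{theorem}[Qiu]\label{thm:main}
Let $v$ be a unit tangent vector at a point $p$ of a Riemannian manifold $(M^n,g)$, $n\ge3$, and put $\gamma(t)=\exp_p(tv)$. Suppose that one of the following holds:
\begin{enumerate}
\item the sectional curvature is constant near $p$;
\item the largest eigenvalue of the Jacobi operator $A_v=R(\,\cdot\,,v)v$ on $v^\perp$ is simple.
\end{enumerate}
Fix $\epsilon>0$. Then for every sufficiently small $\rho>0$, the closed ball of radius $\rho$ about $p$ contains a compact set $\mathcal C$ with nonempty interior and the following properties.
\begin{enumerate}
\item[(a)] Any two points of $\mathcal C$ are the endpoints of exactly one minimizing geodesic of $M$, and it lies in $\mathcal C$.
\item[(b)] The segment $\gamma([-\rho,\rho])$ lies in $\partial\mathcal C$.
\item[(c)] The rest of $\partial\mathcal C$ is a smooth hypersurface with positive-definite second fundamental form.
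\item[(d)] For $|t|<\rho$, the tangent cone of $\mathcal C$ at $\gamma(t)$ is $\RR\dot\gamma(t)\oplus\Cone$.
\end{enumerate}
\end{theorem}

In (d), normal vectors are written as $y=(x_2,\dots,x_n)$ in a suitable parallel orthonormal frame, and
\[
\Cone=\Bigl\{y:\sqrt{x_3^2+\dots+x_n^2}\le\epsilon x_2\Bigr\}
\]
is the circular cone of half-angle $\arctan\epsilon$. So, in the language of~\cite{Q}, the transverse tangent cones are arbitrarily \emph{skinny}. As Qiu observed, the theorem answers the question in dimension three.

\begin{corollary}[Qiu]
A body as in Theorem~\ref{thm:main} exists in every Riemannian $3$-manifold.
\end{corollary}

\begin{proof}
Since $v^\perp$ is a plane, hypothesis~2 fails only when $A_v$ is scalar. If this happens for all $p$ and $v$, then Schur's theorem gives hypothesis~1.
\end{proof}

The proof in~\cite{Q} first builds a convex body in $\RR^n$ and transplants a small copy of it to $M$. It estimates the second fundamental form through an expansion of the rescaled metric, proves local convexity at the singular segment by a first-contact argument, and then passes from local to global convexity. We replace these steps by one inequality for a defining function $F$. The inequality holds on a whole ball minus $\gamma$, and in particular \emph{outside} the body. An arc of a geodesic outside the body cannot meet the singular segment, so global convexity becomes a statement about a smooth function of one variable.

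Some ingredients are borrowed. The cones, the Fermi coordinates and the eigenvalue computation in Lemma~\ref{lem:cone} are as in~\cite{Q}; the underlying sign condition comes from~\cite[Key Lemma~2.1]{LP}. The second term of $F$ is adapted from the quotient $|y|^2/(a^2-t^2)$ in~\cite[Section~6]{Q}. There it enters an infinite family of constraints defining a possibly nonsmooth body in dimension four, a separate result that we do not treat. Our last step is the classical Sturm comparison argument; compare the $\mathcal FK$-convex functions of Alexander and Bishop~\cite{AB}.

Our sign convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The second fundamental form of the boundary of $\{F\le0\}$ at a regular point is the restriction of $\Hess F/|dF|$ to its tangent space. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ on $\RR^{n-1}$ are Euclidean.

\section{The Jacobi operator and skinny cones}

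Let $\lambda$ be the largest eigenvalue of $A_v$. Take a parallel orthonormal frame $E_1=\dot\gamma,E_2,\dots,E_n$ along $\gamma$ with $A_vE_2(0)=\lambda E_2(0)$. Let $A(t)$ be the symmetric matrix of $R(\,\cdot\,,\dot\gamma)\dot\gamma$ in the basis $E_2(t),\dots,E_n(t)$, and let $e=(1,0,\dots,0)\in\RR^{n-1}$ represent $E_2$. Put
\[
N(y)=|y|-k\langle y,e\rangle,\qquad k=\sqrt{1+\epsilon^2},
\]
so that $\Cone=\{N\le0\}$. The function $N$ is convex and positively homogeneous of degree one. For $y\ne0$ it is smooth, with bounded gradient $\nabla N=y/|y|-ke$.

The hypotheses of Theorem~\ref{thm:main} are used only in the next lemma.

\begin{lemma}\label{lem:cone}
There are $\delta,C_0>0$ such that
\[
\langle\nabla N(y),A(t)y\rangle\le C_0|N(y)|\qquad\text{for all } |t|\le\delta,\ y\ne0.
\]
\end{lemma}

\begin{proof}
Under hypothesis~1, the left side equals $\lambda N(y)$ for small $t$.

Assume hypothesis~2. By homogeneity we may take $|y|=1$. If $N(y)=0$, then $k\langle y,e\rangle=1$. In particular $y\ne\pm e$, and since $\lambda$ is simple,
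\[
\langle\nabla N(y),A(0)y\rangle=\langle y,A(0)y\rangle-\lambda<0.
\]
By compactness of the unit sphere, there is $\delta>0$ such that $\langle\nabla N(y),A(t)y\rangle<0$ whenever $|t|\le\delta$ and $|N(y)|\le\delta$. Where $|N(y)|>\delta$, the claim holds for large $C_0$ because the left side is bounded.
\end{proof}

\section{A body with skinny transverse tangent cones}

Near $p$ we use the Fermi coordinates $(t,y)\mapsto\exp_{\gamma(t)}\sum_{i\ge2}x_iE_i(t)$, with $x_1=t$. Let $d_p$ be the distance from $p$. The axis $y=0$ is $\gamma$, and along it $\partial_i=E_i$ and $d_p=|t|$.

Fix $0<r\le1$ so small that the open ball $W=B(p,r)$ has three properties:
\begin{itemize}
\item $W$ lies in a compact coordinate box about $p$ on which $|t|\le\delta$.
\item On $W$, the function $d_p^2$ is smooth and $\Hess d_p^2\ge g$. (This Hessian equals $2g$ at $p$.)
\item Any two points of $W$ are joined by a unique minimizing geodesic of $M$, which depends continuously on them, and each ball $B(p,\rho)$ with $\rho\le r$ is convex.
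\end{itemize}
The last property is Whitehead's theorem on convex neighborhoods; see~\cite[Chapter~3, \S\S3--4]{dC}.

For $0<\rho<r$, define on $B=B(p,\rho)$ the functions
\[
h=\rho^2-d_p^2,\qquad F=N(y)+\frac{|y|^2}{h},
\]
and let $\mathcal C$ be the closure of $\{F\le0\}$ in $M$. Note that $F$ is continuous on $B$, vanishes on the axis, and is smooth off the axis.

\begin{prop}\label{prop:body}
The set $\mathcal C$ is compact and equals $\{F\le0\}\cup\{\gamma(\pm\rho)\}$. It has nonempty interior and satisfies (b) and (d).
\end{prop}

\begin{proof}
The set $\mathcal C$ is closed and lies in a compact box, so it is compact. If $F\le0$, then $|y|^2\le-hN\le kh|y|$, that is, $|y|\le kh$. Hence taking the closure adds just the two points $\gamma(\pm\rho)$, where $h=0$ and $y=0$.

Since $N\le F$, in coordinates we have $\mathcal C\subset\RR\times\Cone$. The axis lies in the boundary of $\RR\times\Cone$, which gives (b). For fixed $|t|<\rho$ and bounded $(T,Y)$,
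\[
F(t+sT,sY)=sN(Y)+O(s^2)\qquad\text{as } s\downarrow0.
\]
So the dilations of $\mathcal C$ by $1/s$ about $(t,0)$ eventually contain any given compact subset of $\RR\times\{N<0\}$. This open set is dense in $\RR\times\Cone$. Therefore $\mathcal C$ has interior points, and the dilations converge to $\RR\times\Cone$, which is (d).
\end{proof}

\section{The Hessian inequality}

In this section, primes denote derivatives along a unit-speed geodesic $(t(s),y(s))$ in $W$, and
\[
m=|y|+|y'|.
\]
Both $m$ and $t'$ are bounded. These bounds and all constants below are independent of the geodesic and of $\rho$. We first record the familiar linearization of the geodesic equation along $\gamma$.

\begin{lemma}\label{lem:geodesic}
We have $y''=-(t')^2A(t)y+O(m^2)$.
\end{lemma}

\begin{proof}
The frame is parallel, so every $\Gamma^i_{1j}$ vanishes on the axis. There the coordinate formula for the curvature reduces to $R(\partial_j,\partial_1)\partial_1=\sum_i(\partial_j\Gamma^i_{11})\,\partial_i$. By Taylor's formula in $y$, for $i,j,l\ge2$,
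\[
\Gamma^i_{11}=(A(t)y)_i+O(|y|^2),\qquad \Gamma^i_{1j}=O(|y|),\qquad \Gamma^i_{jl}=O(1).
\]
Substitute these into $x_i''=-\sum_{j,l=1}^n\Gamma^i_{jl}\,x_j'x_l'$.
\end{proof}

\begin{prop}\label{prop:hessian}
There is $C>0$ such that, for all sufficiently small $\rho$,
\begin{equation}\label{eq:main}
\Hess F>-C|F|\,g\qquad\text{on } B\setminus\{y=0\}.
\end{equation}
\end{prop}

\begin{proof}
Write $F=N+q$ with $q=|y|^2/h$. We must show that $F''>-C|F|$ where $y\ne0$.

Since $N$ is convex with bounded gradient, Lemmas~\ref{lem:cone} and~\ref{lem:geodesic} give a constant $C$ with
\begin{equation}\label{eq:N}
N''\ge\langle\nabla N,y''\rangle\ge-C|N|-Cm^2,\qquad |y''|\le Cm.
\end{equation}
By the choice of $W$, we have $0<h\le\rho^2$, $|h'|\le2\rho$ and $h''\le-1$ on $B$. Put
\[
w=y/h,\qquad S=\sqrt{|w|^2+h|w'|^2}>0.
\]
From $q=h|w|^2$, $y=hw$ and $y'=h'w+hw'$ we get
\begin{equation}\label{eq:small}
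q\le\rho^2S^2,\qquad m\le(\rho^2+2\rho+\rho)S\le4\rho S.
\end{equation}
Differentiating $q'=2\langle w,y'\rangle-h'|w|^2$ and using $y'-h'w=hw'$, we find
\begin{equation}\label{eq:q}
q''=2h|w'|^2-h''|w|^2+2\langle w,y''\rangle\ge S^2-2CmS.
\end{equation}
As $|N|\le|F|+q$, the inequalities \eqref{eq:N}--\eqref{eq:q} give
\[
F''+C|F|\ge S^2-2CmS-Cq-Cm^2\ge(1-8C\rho-17C\rho^2)S^2.
\]
This is positive for $\rho<\min\{r,1/(25C)\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\rho<\min\{r,1/(25C)\}$, so that \eqref{eq:main} holds and $2C\rho^2<1$. By Proposition~\ref{prop:body}, only (a) and (c) remain.

\emph{Convexity.} Let $\sigma$ be the unit-speed minimizing geodesic between two points of $\{F\le0\}$. It lies in $B$ and is shorter than $2\rho$. Suppose that $f=F\circ\sigma$ has a positive maximum $\mu=f(s_0)$, and let $s_1$ be the first zero of $f$ after $s_0$. On $[s_0,s_1)$ we have $0<f\le\mu$, so this arc of $\sigma$ misses the axis. Thus $f$ is smooth there, $f'(s_0)=0$, and $f''\ge-C\mu$ by~\eqref{eq:main}. Integrating twice yields the contradiction
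\[
0=f(s_1)\ge\mu-\tfrac12C\mu(s_1-s_0)^2\ge(1-2C\rho^2)\mu>0.
\]
Hence $\{F\le0\}$ is convex. Its closure $\mathcal C$ lies in $W$, where minimizing geodesics are unique and depend continuously on their endpoints. This proves (a).

\emph{The boundary off the segment.} Let $x\in\partial\mathcal C\setminus\gamma([-\rho,\rho])$. By Proposition~\ref{prop:body}, $x$ lies in $B$ and off the axis, and $F(x)=0$. So $\Hess F$ is positive definite at $x$ by~\eqref{eq:main}. If $dF$ vanished at $x$, then $x$ would be a strict local minimum of $F$, and hence an isolated point of $\mathcal C$. This is impossible, since $\mathcal C$ contains the geodesic from $x$ to $p$. Therefore $\partial\mathcal C$ is a regular level set of $F$ near $x$, and its second fundamental form, the restriction of $\Hess F/|dF|$, is positive definite. This proves (c).
\end{proof}

\end{document}
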